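\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\Sp}{\mathbb{S}^2_+}

\title[A two-point estimate for the Ricci flow]{A two-point estimate for the Ricci flow on surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the convergence theorem of Cortissoz and Murcia for the Ricci flow on a positively curved surface with convex boundary. A maximum principle for a function of two points replaces the blow-up analysis.
\end{abstract}

\maketitle

{\footnotesize\noindent\textit{Key words:} Ricci flow; surfaces with boundary; modulus of continuity.

\medskip
\noindent AMS 2020 \textit{Mathematics subject classification:} Primary 53E20; 35K55.\par}

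\section{Introduction}

Hamilton \cite{Hamilton} and Chow \cite{Chow} proved that the normalized Ricci flow takes every metric on a closed surface to one of constant curvature. The sphere is the delicate case, and more direct treatments of it were later found by Bartz, Struwe and Ye \cite{BSY} and by Andrews and Bryan \cite{AB}. For surfaces with boundary, Brendle \cite{Brendle} proved convergence when the boundary is totally geodesic. Convex boundaries were studied by Cortissoz \cite{Cortissoz} under rotational symmetry, and by Cortissoz and Murcia \cite{CM} without it. In this paper we give a simpler proof of the main theorem of \cite{CM}.

Let $(M,g_0)$ be a smooth compact connected surface with nonempty boundary. Write $R_g$ for the scalar curvature of a metric $g$, and $k_g$ for the geodesic curvature of $\partial M$. Given a smooth function $\psi$ on $\partial M\times[0,\infty)$ with $\psi(\cdot,0)=k_{g_0}$, consider the problem
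\begin{equation}\label{flow}
\begin{cases}
\partial_t g=-R_g\,g &\text{in } M\times(0,T),\\
k_g=\psi &\text{on } \partial M\times(0,T),\\
g(\cdot,0)=g_0 &\text{in } M.
\end{cases}
\end{equation}
As in \cite{CM}, we start from the standard short-time theory. Problem (\ref{flow}) has a unique solution on a maximal interval $[0,T)$. It is conformal to $g_0$, lies in the parabolic H\"older class $H^{2+\alpha,1+\alpha/2}$ on $M\times[0,T']$ for each $T'<T$, and is smooth up to the boundary for $t>0$. If $A(t)$ is the area of $g(t)$, the \emph{normalized flow} is defined by
\[
\tilde g=\frac{2\pi}{A}\,g,\qquad \tilde t=\int_0^t\frac{2\pi}{A(s)}\,ds .
\]

\begin{theorem}[{\cite[Theorem 1.1]{CM}}]\label{main}
Suppose that $R_{g_0}>0$, $\psi\geq0$ and $\partial_t\psi\leq0$. Then the normalized flow is defined for all $\tilde t\geq 0$, and every sequence $\tilde t_n\to\infty$ has a subsequence along which $\tilde g(\tilde t_n)$ converges in $C^\infty(M)$ to a metric of Gaussian curvature $1$ with totally geodesic boundary.
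\end{theorem}

The metrics converge as tensors on $M$, with no diffeomorphisms applied. The only earlier proof known to us is the original one. It uses a boundary version of Perelman's monotonicity formula, an injectivity radius estimate, a compactness theorem for flows with boundary, and Hamilton's classification of two-dimensional singularity models. We need none of these. Apart from the short-time theory, our tools are the maximum principle, the linear Schauder estimates and the Riemann mapping theorem. (In particular, we use the uniformization of the disc and do not reprove it.)

Here is the plan. We identify $M$ conformally with the closed unit hemisphere $(\Sp,g_S)$ and write $g=e^{2u}g_S$. The hypotheses quickly give that $T$ is finite and that $u$ is bounded above. The heart of the proof is the next estimate. Once it is known, the normalized flow is uniformly parabolic, and the Liouville energy identifies its limits.

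\begin{theorem}\label{gradient}
Let $g=e^{2u}g_S$ solve (\ref{flow}) on $\Sp\times[0,T)$, with $T<\infty$ and $\psi\geq0$. If $u$ is bounded above, then $|\nabla u|_{g_S}$ is bounded on $\Sp\times[0,T)$.
\end{theorem}

The strategy of deducing convergence from such a bound is that of Bartz, Struwe and Ye \cite{BSY}. They proved the bound on the closed sphere by Aleksandrov reflection, following Ye's work on the Yamabe flow \cite{Ye}. Reflections do not preserve our boundary condition. We therefore recast their comparison as a modulus of continuity, and prove it by doubling the variables. This method goes back to Kruzhkov \cite{Kruzhkov}; we use it in the manner of Andrews and Clutterbuck \cite{AC}, moving the two points at different speeds as in Ishii and Lions \cite{IL}. We work with $e^{-u}$, whose boundary condition is linear, a fact also used by Bang, Chen and Du \cite{BCD}. The new observation is that subtracting a suitable \emph{positive} function from $e^{-u}$ makes the boundary condition homogeneous and, at the same time, creates a negative term that absorbs the main errors.

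Section \ref{evolution} contains the evolution equations and their first consequences. Theorem \ref{gradient} is proved in Section \ref{control}, and Theorem \ref{main} in Section \ref{convergence}. The routine passage from first to higher derivatives is written out in an appendix.

\section{Evolution equations}\label{evolution}

Under the hypotheses of Theorem \ref{main}, the Gauss--Bonnet theorem gives $\chi(M)>0$, so $M$ is a disc. By the Riemann mapping theorem for Riemannian discs, there is a conformal diffeomorphism, smooth up to the boundary, from $(M,g_0)$ onto $\Sp$ (see, for instance, \cite{OPS}). So we take $M=\Sp$. From now on $\nabla$, $\Delta$, the outward unit normal $\nu$, norms, distances and integrals all refer to the round metric $g_S$.

The metric $g=e^{2u}g_S$ has Gaussian curvature $K=R_g/2=e^{-2u}(1-\Delta u)$ and boundary curvature $k_g=e^{-u}\partial_\nu u$. Thus (\ref{flow}) becomes
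\begin{equation}\label{uflow}
u_t=-K=e^{-2u}(\Delta u-1)\quad\text{in }\Sp,\qquad
\partial_\nu u=\psi e^u\quad\text{on }\partial\Sp .
\end{equation}
For $\lambda>0$, this problem is invariant under the rescaling
\begin{equation}\label{scaling}
\hat u(x,s)=u(x,t_0+\lambda s)-\tfrac12\log\lambda,\qquad
\hat\psi(x,s)=\sqrt\lambda\,\psi(x,t_0+\lambda s).
\end{equation}
The following facts are also used in \cite{CM}; we include their proof.

\begin{proposition}\label{basic}
Under the hypotheses of Theorem \ref{main} we have $K>0$, and there is a constant $c>0$ such that
\begin{equation}\label{area}
-4\pi\leq A'(t)=-4\pi+2\int_{\partial\Sp}\psi e^u\leq-c .
\end{equation}
In particular, $u$ is bounded above and $T<\infty$.
\end{proposition}

\begin{proof}
Differentiating (\ref{uflow}) in time gives, for $t>0$,
\[
K_t=e^{-2u}\Delta K+2K^2,\qquad \partial_\nu K=e^u(\psi K-\psi_t).
\]
Suppose there is a first time $t_0>0$ at which $K$ has a zero. By the strong maximum principle all zeros at that time lie on the boundary, and by Hopf's lemma $\partial_\nu K<0$ at each of them. This contradicts $\psi_t\leq0$. Hence $K>0$, and $u$ decreases in time.

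The identity in (\ref{area}) follows from $A'=-2\int Ke^{2u}$ and the Gauss--Bonnet theorem. Since $\psi e^u$ is nonnegative and nonincreasing in time, $-4\pi\leq A'(t)\leq A'(0)<0$.
\end{proof}

\section{Controlling the gradient of the conformal factor}\label{control}

Throughout this section we assume the hypotheses of Theorem \ref{gradient}, and we put $w=e^{-u}$. After applying (\ref{scaling}) with $t_0=0$ and $\lambda$ large, we may suppose that $w\geq2$. Problem (\ref{uflow}) reads
\begin{equation}\label{wflow}
w_t=w\left(w\Delta w+w^2-|\nabla w|^2\right),\qquad \partial_\nu w=-\psi .
\end{equation}

\subsection{Removing the boundary data}

\begin{lemma}\label{corrector}
There is a smooth function $\phi$ on $\Sp\times[0,T]$ such that
\[
\partial_\nu\phi=-\psi,\qquad 1\leq\phi\leq\tfrac54,\qquad \Delta\phi+4|\nabla\phi|^2\leq\tfrac14 .
\]
\end{lemma}

\begin{proof}
Let $z\geq0$ be the height function on $\Sp$, so that $\Delta z=-2z$, and $\nu=-\nabla z$ on the equator. Extend $\psi$ to a smooth function $\Psi\geq0$ on $\Sp\times[0,T]$ which is constant along meridians near the equator, and set
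\[
\phi=\tfrac98-\epsilon e^{-z/\epsilon}\Psi .
\]
Then
\begin{align*}
\nabla\phi&=e^{-z/\epsilon}\left(\Psi\nabla z-\epsilon\nabla\Psi\right),\\
\Delta\phi&=e^{-z/\epsilon}\left(-\epsilon^{-1}\Psi|\nabla z|^2+2\langle\nabla\Psi,\nabla z\rangle-2z\Psi-\epsilon\Delta\Psi\right).
\end{align*}
Since $\langle\nabla\Psi,\nabla z\rangle$ vanishes near the equator, we get $\partial_\nu\phi=-\psi$ and
\[
\Delta\phi+4|\nabla\phi|^2\leq e^{-z/\epsilon}\,\Psi|\nabla z|^2\left(4\Psi-\epsilon^{-1}\right)+O(\epsilon).
\]
Any sufficiently small $\epsilon>0$ will do.
\end{proof}

Fix such a $\phi$ and define
\[
W=w-\phi,\qquad v=\log W .
\]
Then $W\geq w/3\geq2/3$ and $\partial_\nu v=0$. Substituting $\nabla w=W\nabla v+\nabla\phi$ and $\Delta w=W(\Delta v+|\nabla v|^2)+\Delta\phi$ into (\ref{wflow}), we find
\begin{equation}\label{vflow}
v_t=w^2(\Delta v+1)+wB+E,
\end{equation}
where, with $\kappa=\phi^2+\phi\Delta\phi-|\nabla\phi|^2$,
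\[
B=\phi\left(1+|\nabla v|^2\right)-2\langle\nabla\phi,\nabla v\rangle+\Delta\phi,\qquad
E=\kappa+\frac{\phi\kappa-\phi_t}{W}.
\]
Since $2|\nabla\phi||\nabla v|\leq4|\nabla\phi|^2+\frac14|\nabla v|^2$, Lemma \ref{corrector} gives
\begin{equation}\label{Bbound}
B\leq\tfrac32\left(1+|\nabla v|^2\right).
\end{equation}

\subsection{A modulus of continuity}
For $\Lambda\geq1$, define $\omega=\omega_\Lambda(d)$ by
\begin{equation}\label{modulus}
\sinh\frac\omega2=\Lambda\sin\frac d2 .
\end{equation}
The choice is suggested by \cite{BSY}: if the inversion in a circle of radius $\operatorname{arccot}\Lambda$ exchanges two points of $\mathbb S^2$ at distance $d$, its dilation factors there are $e^{\pm\omega}$. Write
\[
\tau=\tanh\frac\omega2,\qquad p=\omega'(d).
\]
For $0<d\leq\pi$, (\ref{modulus}) and its first two derivatives give
\begin{equation}\label{identities}
p=\tau\cot\frac d2,\qquad \omega''=-\frac\tau2\left(1+p^2\right),\qquad 0\leq p\leq\Lambda,\qquad
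\tau\geq\frac{\sin(d/2)}{\sqrt2}\geq\frac d5 .
\end{equation}

\begin{lemma}\label{twopoint}
Let $v$ be a smooth function on $\Sp$ with $\partial_\nu v=0$. Suppose that $v(x)-v(y)-\omega(d(x,y))$ attains its maximum over $\Sp\times\Sp$ at a pair $(x_1,x_2)$ at distance $d>0$. Let $e_i$ be the unit tangent at $x_i$ of a minimizing geodesic in $\Sp$ from $x_2$ to $x_1$. Then $\nabla v(x_i)=pe_i$, and for any numbers $w_1,w_2>0$,
\[
w_1^2\left(\Delta v(x_1)+1\right)-w_2^2\left(\Delta v(x_2)+1\right)\leq Q(\tau),
\]
where $P=w_1+w_2$, $D=w_1-w_2$ and
\[
Q(\xi)=(D-\xi P)\left[P+\frac{p^2}{2}\left(P+\frac D\xi\right)\right].
\]
\end{lemma}

\begin{proof}
Because $\partial_\nu v=0$, the even extension of $v$ across the equator is $C^2$. Folding $\mathbb S^2$ onto $\Sp$ does not increase distances, so $(x_1,x_2)$ is a maximum point over all of $\mathbb S^2\times\mathbb S^2$. Moreover, $\omega(d(x,y))$ is a smooth function of $q=|x-y|^2=4\sin^2(d(x,y)/2)$ for $q>0$, with derivative $\tau/q$. Hence boundary points and antipodal pairs need no separate treatment. The first derivative test gives $\nabla v(x_i)=pe_i$.

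We apply the second derivative test twice. First move the points apart along their great circle, with speeds $w_1$ and $w_2$. By (\ref{identities}),
\[
w_1^2\nabla^2v(e_1,e_1)-w_2^2\nabla^2v(e_2,e_2)\leq P^2\omega''=-\frac\tau2\left(1+p^2\right)P^2 .
\]
Next let $n\in\mathbb R^3$ be a unit normal to the plane of that circle, and move the points along the geodesics $x_i\cos(w_is)+n\sin(w_is)$. Then
\[
q(s)=2-2\cos d\,\cos(w_1s)\cos(w_2s)-2\sin(w_1s)\sin(w_2s),
\]
so $q'(0)=0$ and $q''(0)=2D^2\cos^2(d/2)-2P^2\sin^2(d/2)$. Therefore
\[
w_1^2\nabla^2v|_{x_1}(n,n)-w_2^2\nabla^2v|_{x_2}(n,n)\leq\frac{\tau q''(0)}{q(0)}=\frac{p^2D^2}{2\tau}-\frac\tau2P^2 .
\]
Adding these two inequalities to $w_1^2-w_2^2=DP$, we obtain the upper bound
\[
DP-\tau P^2+\frac{p^2}{2\tau}\left(D^2-\tau^2P^2\right)=Q(\tau).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{gradient}}
Let $\Lambda(t)=\Lambda_0e^{\mu t}$ and
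\[
Z(x,y,t)=v(x,t)-v(y,t)-\omega_{\Lambda(t)}(d(x,y)).
\]
We claim that $Z\leq0$ for suitable constants $\Lambda_0\geq1$ and $\mu>0$. As $\omega_\Lambda(d)\leq\Lambda d$, the claim gives $|\nabla v|\leq\Lambda_0e^{\mu T}$. The theorem follows, since $|\nabla u|=|\nabla w|/w\leq|\nabla v|+|\nabla\phi|$.

In the rest of this section $C$ denotes constants depending only on $\phi$. Since $v(\cdot,0)$ is Lipschitz, we have $Z\leq0$ at $t=0$ for all large $\Lambda_0$. Suppose that $Z$ is positive somewhere at a time $T'<T$. For $N>0$, consider a point $(x_1,x_2,t)$ where $e^{-Nt}Z$ attains its maximum over $\Sp\times\Sp\times[0,T']$. At this point
\[
t>0,\qquad d=d(x_1,x_2)>0,\qquad 0<NZ\leq Z_t .
\]
Subscripts $1,2$ will denote values at $(x_1,t)$ and $(x_2,t)$, and we use the notation of Lemma \ref{twopoint} with $w_i=w(x_i,t)$. Put
\[
\theta=\tanh\frac{v_1-v_2}{2}=\frac{W_1-W_2}{W_1+W_2}.
\]
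Since $v_1-v_2=\omega+Z$, we have $\tau\leq\theta\leq\tau+Z/2$ and
\begin{equation}\label{gap}
W_1-W_2=2\sqrt{W_1W_2}\,\sinh\frac{v_1-v_2}2\geq2\Lambda W_2\sin\frac d2\geq\frac12\Lambda W_2d .
\end{equation}
Now $W_2\geq w_2/3$ and $|\phi_1-\phi_2|\leq Cd$, so for large $\Lambda_0$ this implies
\begin{equation}\label{Dbound}
D\geq\tfrac17\Lambda w_2d>0 .
\end{equation}
By (\ref{modulus}) we have $\partial_t\omega=2\mu\tau$. Hence (\ref{vflow}) and Lemma \ref{twopoint} give
\begin{equation}\label{Zt}
Z_t\leq Q(\tau)+(w_1B_1-w_2B_2)+(E_1-E_2)-2\mu\tau .
\end{equation}
We estimate the first three terms in turn, with $Q(\theta)$ in place of $Q(\tau)$ for the moment.

\medskip\noindent
\emph{The negative term.} By (\ref{gap}), $1-\theta=2\theta W_2/(W_1-W_2)\leq4\theta/(\Lambda d)$. Since $\phi\geq1$, for large $\Lambda_0$ we get
\[
D-\theta P=(1-\theta)(\phi_1-\phi_2)-2\theta\phi_2\leq\left(\frac C\Lambda-2\right)\theta\leq-\frac74\,\theta .
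\]
In particular $P\geq D/\theta$, so the square bracket in $Q(\theta)$ is at least $(1+p^2)D/\theta$. Thus
\begin{equation}\label{good}
Q(\theta)\leq-\tfrac74D\left(1+p^2\right).
\end{equation}

\medskip\noindent
\emph{The terms containing $B$.} We have $\nabla v(x_i)=pe_i$, and $e_1$ is the parallel translate of $e_2$ along a geodesic of length $d$ in $\Sp$. Hence $|B_1-B_2|\leq Cd(1+p^2)$. By (\ref{Bbound}) and (\ref{Dbound}), for large $\Lambda_0$,
\begin{equation}\label{bad}
\begin{split}
w_1B_1-w_2B_2&=DB_1+w_2(B_1-B_2)\\
&\leq\left(\frac32+\frac C\Lambda\right)D\left(1+p^2\right)\leq\frac74D\left(1+p^2\right).
\end{split}
\end{equation}
This fixes $\Lambda_0$, in terms of $\phi$ and $v(\cdot,0)$ only.

\medskip\noindent
\emph{The terms containing $E$.} We have $d\leq5\theta$ and $W_2^{-1}-W_1^{-1}=\theta(W_1^{-1}+W_2^{-1})\leq3\theta$. Hence $E_1-E_2\leq C\theta$. We fix $\mu$, in terms of $\phi$ only, so that
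\begin{equation}\label{lower}
E_1-E_2\leq2\mu\theta .
\end{equation}

\medskip
Inserting (\ref{good})--(\ref{lower}) into (\ref{Zt}), we arrive at
\[
NZ\leq Q(\tau)-Q(\theta)+2\mu(\theta-\tau).
\]
For $\xi\geq\tau$ we have $D/\xi\leq5D/d\leq5\max|\nabla w(\cdot,t)|$, and so
\[
|Q'(\xi)|=P^2+\frac{p^2}2\left(P^2+\frac{D^2}{\xi^2}\right)\leq L .
\]
Here $L$ depends only on $\Lambda(T)$ and on the maximum of $w+|\nabla w|$ over $\Sp\times[0,T']$; in particular it does not depend on $N$. Therefore
\[
NZ\leq(L+2\mu)(\theta-\tau)\leq\tfrac12(L+2\mu)Z,
\]
which is a contradiction if we take $N=L+2\mu$. This proves the claim and the theorem. \hfill$\Box$

\section{Proof of Theorem \ref{main}}\label{convergence}

Assume the hypotheses of Theorem \ref{main}. The normalized metric is $\tilde g=e^{2\tilde u}g_S$, where $\tilde u=u-\frac12\log(A/2\pi)$.

\begin{proposition}\label{bounds}
For every $m$, the function $\tilde u(\cdot,t)$ is bounded in $C^m(\Sp)$, uniformly for $T/2\leq t<T$.
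\end{proposition}

\begin{proof}
By Proposition \ref{basic} and Theorem \ref{gradient}, $\nabla\tilde u=\nabla u$ is bounded on $\Sp\times[0,T)$. As $\tilde g$ and $g_S$ have the same area, $\tilde u$ vanishes somewhere at each time. Hence $\tilde u$ is bounded too.

Given $t_0\in[T/2,T)$, apply (\ref{scaling}) with $\lambda=A(t_0)/2\pi$ and $-\sigma\leq s\leq0$, where $\sigma=\pi T/(2A(0))$. Then $t_0+\lambda s\geq T/4$, and
\[
\hat u(\cdot,s)=\tilde u(\cdot,t_0+\lambda s)+\frac12\log\frac{A(t_0+\lambda s)}{A(t_0)} .
\]
By (\ref{area}), the last quotient lies between $1$ and $1+2\sigma$. So $\hat u$ and $\nabla\hat u$ are bounded independently of $t_0$. The same holds for $\hat\psi$ and each of its derivatives, because $\lambda\leq A(0)/2\pi$ and $T<\infty$. Lemma \ref{schauder} now bounds $\hat u(\cdot,0)=\tilde u(\cdot,t_0)$ in $C^m$.
\end{proof}

\begin{corollary}
We have $A(t)\to0$ as $t\to T$, and the normalized flow is defined for all $\tilde t\geq0$.
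\end{corollary}

\begin{proof}
Suppose that the decreasing function $A$ has a positive limit. Then $u$, and by (\ref{uflow}) also $u_t$, is bounded in every $C^m(\Sp)$ on $[T/2,T)$. So $g(t)$ converges smoothly to a metric with boundary curvature $\psi(\cdot,T)$. Restarting the flow from this metric contradicts the maximality of $T$. Hence $A\to0$. Now (\ref{area}) gives $A(t)\leq4\pi(T-t)$, and so $\tilde t\to\infty$ as $t\to T$.
\end{proof}

\noindent\textbf{Identifying the limits.}
We now use $\tilde t$ as the time variable, denote $\partial/\partial\tilde t$ by a dot, and consider only $t\geq T/2$. By (\ref{area}), $\dot A/A=A'/2\pi\leq-c/2\pi$. Thus, with $\delta=c/4\pi$,
\begin{equation}\label{decay}
\partial_\nu\tilde u=\psi e^u=\sqrt{A/2\pi}\;\psi e^{\tilde u}=O(e^{-\delta\tilde t}).
\end{equation}
Let $\tilde K=e^{-2\tilde u}(1-\Delta\tilde u)$ be the Gaussian curvature of $\tilde g$. From (\ref{uflow}), (\ref{area}) and (\ref{decay}),
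\[
\dot{\tilde u}=-\frac{A'}{4\pi}-\tilde K=1-\tilde K+O(e^{-\delta\tilde t}).
\]
The first equality and Proposition \ref{bounds} show that $\dot{\tilde u}$ is bounded in every $C^m(\Sp)$. Consider the Liouville energy and the curvature defect,
\[
\mathcal L=\int_{\Sp}\left(\tfrac12|\nabla\tilde u|^2+\tilde u\right),\qquad
F=\int_{\Sp}(\tilde K-1)^2e^{2\tilde u}.
\]
The area of $\tilde g$ is constant, so $\int\dot{\tilde u}\,e^{2\tilde u}=0$. Integrating by parts, we obtain
\[
\dot{\mathcal L}=\int_{\Sp}(\tilde K-1)\,\dot{\tilde u}\,e^{2\tilde u}+\int_{\partial\Sp}\dot{\tilde u}\,\partial_\nu\tilde u=-F+O(e^{-\delta\tilde t}).
\]
Since $\mathcal L$ is bounded, $\int^\infty F\,d\tilde t<\infty$. Since $\dot F$ is bounded, it follows that $F\to0$.

Finally, let $\tilde t_n\to\infty$. By Proposition \ref{bounds} and the Arzel\`a--Ascoli theorem, a subsequence of $\tilde u(\cdot,\tilde t_n)$ converges in $C^\infty(\Sp)$ to a function $u_\infty$. The metric $e^{2u_\infty}g_S$ has Gaussian curvature $1$ because $F\to0$, and its boundary is totally geodesic by (\ref{decay}). This completes the proof of Theorem \ref{main}. \hfill$\Box$

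\appendix

\section{Derivative estimates}

For nonintegral $l>0$, let $|\cdot|_l$ be the norm of the parabolic H\"older space $H^{l,l/2}$ on $\Sp\times I$ or on $\partial\Sp\times I$, where $I$ is a compact interval. We use the linear Schauder estimate \cite[Chapter IV, Theorem 5.3]{LSU}, carried over to $\Sp$ by stereographic projection. It says that if $a>0$ belongs to $H^{l,l/2}$, and $f$ is smooth and vanishes near the initial time, then
\begin{equation}\label{linear}
|f|_{l+2}\leq C\left(|f_t-a\Delta f|_l+|\partial_\nu f|_{l+1}\right),
\end{equation}
where $C$ depends only on $l$, $I$, a positive lower bound for $a$ and an upper bound for $|a|_l$.

\begin{lemma}\label{schauder}
Let $u$ be a smooth solution of (\ref{uflow}) on $\Sp\times[-\sigma,0]$ with $|u|+|\nabla u|\leq C_0$. Then $\|u(\cdot,0)\|_{C^m}$ is bounded in terms of $m$, $\sigma$, $C_0$ and bounds for $\psi$ and its derivatives.
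\end{lemma}

\begin{proof}
Write the equation as $\partial_te^{2u}=2\Delta u-2$. For $\rho\leq1$, the divergence theorem shows that the mean of $e^{2u}$ over $B_\rho(x)\cap\Sp$ has time derivative at most $C/\rho$ in absolute value. This mean differs from $e^{2u(x,t)}$ by at most $C\rho$. Taking $\rho=|t-t'|^{1/2}$, we get
\[
|u(x,t)-u(x,t')|\leq C|t-t'|^{1/2}\qquad\text{for }|t-t'|\leq1 .
\]
In particular, $|u|_{1/2}\leq C$.

Let $\zeta(t)$ be a cutoff function which vanishes near the initial time and equals $1$ shortly afterwards. Then $f=\zeta u$ satisfies
\begin{equation}\label{cutoff}
f_t-e^{-2u}\Delta f=\zeta'u-\zeta e^{-2u},\qquad \partial_\nu f=\psi h,\quad\text{where } h=\zeta e^u .
\end{equation}
We have $\nabla h=e^u\nabla f$ and
\[
|h(x,t)-h(x,t')|\leq C|f(x,t)-f(x,t')|+C|t-t'|,
\]
so $|h|_{3/2}\leq C(1+|f|_{3/2})$. Now (\ref{linear}) with $l=1/2$, followed by interpolation with the bound on $\sup|f|$, gives
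\[
|f|_{5/2}\leq C\left(1+|f|_{3/2}\right)\leq C'+\tfrac12|f|_{5/2}.
\]
Thus $|u|_{5/2}$ is bounded on a slightly shorter time interval ending at $0$.

In general, if $|u|_{l+1}$ is bounded on such an interval, then (\ref{linear}) and (\ref{cutoff}), with a new cutoff, bound $|u|_{l+2}$ on a slightly shorter one. Taking $l=3/2,5/2,\dots$ proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} B. Andrews and P. Bryan, \emph{Curvature bounds by isoperimetric comparison for normalized Ricci flow on the two-sphere}, Calc. Var. Partial Differential Equations \textbf{39} (2010), 419--428.

\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE \textbf{6} (2013), 1013--1024.

\bibitem{BCD} K. Bang, E. Chen and W. Du, \emph{Uniqueness of positively curved ancient Ricci flows on surfaces with boundary}, arXiv:2608.26619.

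\bibitem{BSY} J. Bartz, M. Struwe and R. Ye, \emph{A new approach to the Ricci flow on $S^2$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21} (1994), 475--482.

\bibitem{Brendle} S. Brendle, \emph{Curvature flows on surfaces with boundary}, Math. Ann. \textbf{324} (2002), 491--519.

\bibitem{Chow} B. Chow, \emph{The Ricci flow on the $2$-sphere}, J. Differential Geom. \textbf{33} (1991), 325--334.

\bibitem{Cortissoz} J. C. Cortissoz, \emph{On the Ricci flow on the rotationally symmetric two-ball}, arXiv:math/0509128.

\bibitem{CM} J. C. Cortissoz and A. Murcia, \emph{The Ricci flow on surfaces with boundary}, Comm. Anal. Geom. \textbf{27} (2019); arXiv:1209.2386.

\bibitem{Hamilton} R. S. Hamilton, \emph{The Ricci flow on surfaces}, Mathematics and General Relativity, Contemp. Math. \textbf{71}, Amer. Math. Soc., 1988, 237--262.

\bibitem{IL} H. Ishii and P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order elliptic partial differential equations}, J. Differential Equations \textbf{83} (1990), 26--78.

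\bibitem{Kruzhkov} S. N. Kruzhkov, \emph{Nonlinear parabolic equations with two independent variables}, Trudy Moskov. Mat. Obshch. \textbf{16} (1967), 329--346.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Transl. Math. Monogr. \textbf{23}, Amer. Math. Soc., 1968.

\bibitem{OPS} B. Osgood, R. Phillips and P. Sarnak, \emph{Extremals of determinants of Laplacians}, J. Funct. Anal. \textbf{80} (1988), 148--211.

\bibitem{Ye} R. Ye, \emph{Global existence and convergence of Yamabe flow}, J. Differential Geom. \textbf{39} (1994), 35--50.

\end{thebibliography}

\end{document}
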